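\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}

\title{Optimal degree bounds for interpolation over multivariate skew polynomial rings}
\author{Claude}
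\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Free multivariate skew polynomials over a division ring are known to interpolate arbitrary values on $M$ P-independent points with degree at most $M-1$. In this work, the best possible bound in terms of $M$ is determined for every division ring. Over a field with $q$ elements, it is $k(q-1) + \lfloor M/q^k \rfloor - 1 \leq (q-1)\log_q M$, where $k = \lfloor \log_q M \rfloor$. This bound holds for any number of variables, any matrix morphism and any vector derivation. Over an infinite division ring, $M-1$ is optimal, although it drops to $M-s$ for points with affine span of dimension $s$. A second logarithmic bound is given that takes the automorphisms of the ring into account. The proofs regard monomials as walks on a Cayley graph of a Galois group. Finally, P-bases and interpolating skew polynomials of minimum degree, with at most $M$ terms, are computed in polynomial time.
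\end{abstract}

\section{Introduction} \label{sec intro}

\textit{Skew polynomials} in one variable go back to Ore \cite{ore}, and their evaluation by remainder division to Lam and Leroy \cite{lam, lam-leroy}. Arbitrary values can be prescribed on a finite set of points exactly when the set is \textit{P-independent}. With one variable and $M$ such points, degree $M-1$ is sufficient, and a dimension count shows that it is necessary.

Mart{\'i}nez-Pe\~nas and Kschischang \cite{MK} carried this theory over to the \textit{free multivariate skew polynomial rings} $\F[\bx;\sigma,\delta]$, where $\F$ is a division ring. Their main result \cite[Th. 4]{MK} says that any values on $M$ P-independent points of $\F^n$ are taken by a skew polynomial of degree at most $M-1$. These rings were later classified over finite fields \cite{class}, their P-independent sets were described by linear algebra over centralizers \cite{linearized}, and Hermite-type problems were solved in \cite{hermite}. As far as we know, $M-1$ has remained the best degree bound for general $\sigma$ and $\delta$ (see for instance \cite[Th. 2]{linearized}). Reed-Muller type codes have been studied in \cite{ACLN, BC, NZ} for skew polynomials in \textit{commuting} variables, evaluated at commuting operators. In the free ring the order of the variables affects the evaluation, and the study of the corresponding codes was left open in \cite{linearized}.

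More is known for \textit{conventional} polynomials over a finite field $\F_q$. The least degree that suffices for every set of $M$ affine points was determined by Hellus and Waldi \cite{HW}, and it can also be read from the minimum distance of generalized Reed-Muller codes \cite{KLP, DGM}. It equals
\begin{equation} \label{eq D}
D_q(M) = k(q-1) + \left\lfloor M/q^k \right\rfloor - 1, \quad \textrm{where} \quad k = \lfloor \log_q M \rfloor .
\end{equation}
See \cite{geil} for recent related bounds in terms of leading monomials. These results do not transfer to skew polynomials. A skew polynomial of degree $d$ need not define a conventional polynomial function of degree at most $d$, nor conversely, and multiplying by a linear factor moves the evaluation points to conjugate ones.

In this work, we prove that the bound $D_q(M)$ nevertheless holds in every multivariate skew polynomial ring over $\F_q$. Set $D_\infty(M) = M-1$. Our main result (Theorem \ref{th main}) is that, for every division ring with $q \leq \infty$ elements, the bound $M-1$ in \cite[Th. 4]{MK} can be replaced by $D_q(M)$, and by no smaller function of $M$. Thus over finite fields, which is the case relevant to coding theory, the degree falls from linear to logarithmic in $M$. Over infinite division rings no gain in terms of $M$ alone is possible, and we only add an elementary refinement in terms of the affine span of the points.

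We also give a bound adapted to the automorphisms that define the ring (Theorem \ref{th twisted}). For the rule $x_i a = a^2 x_i$ over $\F_{2^m}$, it reads $m \lfloor \log_2 M \rfloor + 2m-2$, which is polylogarithmic in the field size as well. Lastly, we compute P-bases and interpolants of minimum degree in polynomial time (Theorem \ref{th algorithm}). This answers the question on polynomial complexity in the third open problem of \cite{MK}.

Several tools are borrowed. Splitting a point set by the values of a coordinate is the standard inductive argument for Reed-Muller codes. The triangular matrix in Proposition \ref{prop cycles} is of the Feng-Rao type \cite{FR} (see also \cite{geil}). Recording a word by its flow on a Cayley graph is familiar from free metabelian groups \cite{MRUV}. The algorithm adapts those of Sch\"utzenberger \cite{schutz} and of M\"oller and Buchberger \cite{MB}.

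The paper proceeds as follows. In Section \ref{sec degrees}, we define interpolation degrees over any division ring. In Section \ref{sec checks}, we pass to finite fields and to a dual problem on linear forms, called checks. In Section \ref{sec walks}, we give two ways of shortening monomials. In Section \ref{sec main}, we combine them to obtain Theorems \ref{th main} and \ref{th twisted}. Section \ref{sec algorithm} contains the algorithm.

\section*{Notation}

Throughout, $\F$ is a division ring, $\F_q$ is the field with $q$ elements, and $0 \in \mathbb{N}$. Points are columns $\ba = (a_1, \ldots, a_n)^T \in \F^n$. Spans and dimensions are taken on the left unless we say otherwise. We write $\F^\G$ for the space of functions $\G \longrightarrow \F$, and we set $\deg(0) = -\infty$.

\section{Evaluation spaces and interpolation degrees} \label{sec degrees}

In this section, we recall the setting of \cite{MK} and introduce the quantity to be bounded.

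Let $\sigma : \F \longrightarrow \F^{n \times n}$ be a ring morphism, and let $\delta : \F \longrightarrow \F^n$ be additive with $\delta(ab) = \sigma(a)\delta(b) + \delta(a)b$. The ring $\F[\bx;\sigma,\delta]$ has the words in $x_1, \ldots, x_n$, called monomials, as a left basis. Monomials multiply by concatenation, and $\bx a = \sigma(a)\bx + \delta(a)$ for $a \in \F$. The value $F(\ba)$ is the only constant congruent to $F$ modulo the left ideal generated by $x_1 - a_1, \ldots, x_n - a_n$. It is left linear in $F$. The function $N_\fm$ defined by a monomial $\fm$ is given by $N_1 = 1$ and
\begin{equation} \label{eq recursion}
\left( N_{x_i \fm}(\ba) \right)_{i=1}^n = \sigma(N_\fm(\ba)) \ba + \delta(N_\fm(\ba)),
\end{equation}
see \cite[Th. 2]{MK}.

The skew polynomials that vanish on $\G \subseteq \F^n$ form a left ideal $I(\G)$, whose set of common zeros is the \textit{P-closure} $\overline{\G}$. A set $\B$ is \textit{P-independent} if, for each $\bb \in \B$, some skew polynomial vanishes on $\B \setminus \{\bb\}$ but not at $\bb$. It is then called a \textit{P-basis} of the P-closed set $\overline{\B}$. Subsets of P-independent sets are P-independent.

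\begin{definition}[\textbf{Interpolation degree}]
For a finite non-empty set $\G \subseteq \F^n$, let $W_d(\G) \subseteq \F^\G$ be the space of functions defined by skew polynomials of degree at most $d$, and let $W(\G) = \bigcup_d W_d(\G)$. The interpolation degree $\rho(\G)$ is the least $d \in \mathbb{N}$ with $W_d(\G) = W(\G)$.
\end{definition}

A finite set $\B$ is P-independent if, and only if, $W(\B) = \F^\B$. In that case, $\rho(\B)$ is the least degree with which all interpolation problems on $\B$ can be solved.

\begin{lemma} \label{lemma growth}
If a set of monomials $\T$ spans $W_d(\G)$, then $\T$ and the monomials $x_i \fu$, for $\fu \in \T$ and $1 \leq i \leq n$, span a space containing $W_{d+1}(\G)$. In particular, $W_d(\G) = W_{d+1}(\G)$ implies that $W_d(\G) = W(\G)$.
\end{lemma}
\begin{proof}
Let $\deg(\fm) = d$ and choose $\lambda_\fu \in \F$ with $\fm - \sum_{\fu \in \T} \lambda_\fu \fu \in I(\G)$. As $I(\G)$ is a left ideal, $x_i \fm$ agrees on $\G$ with
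$$ \sum_{\fu \in \T} x_i \lambda_\fu \fu = \sum_{\fu \in \T} \Big( \sum_{j=1}^n \sigma_{i,j}(\lambda_\fu) x_j \fu + \delta_i(\lambda_\fu) \fu \Big). $$
This is the first claim. If $W_d(\G) = W_{d+1}(\G)$, apply it with $d+1$ in place of $d$ and with $\T$ the set of monomials of degree at most $d$. We obtain $W_{d+2}(\G) = W_{d+1}(\G)$, and we may iterate.
\end{proof}

We say that $\B$ has \textit{affine dimension} $s$ if the columns $\binom{1}{\bb} \in \F^{n+1}$, for $\bb \in \B$, span a right vector space of dimension $s+1$.

\begin{proposition} \label{prop affine}
If $\B$ is P-independent, with $M \geq 1$ elements and affine dimension $s$, then $\rho(\B) \leq \min \{ M-1, M-s \}$.
\end{proposition}
\begin{proof}
The case $M = 1$ is clear. Otherwise $s \geq 1$ and $\rho(\B) \geq 1$. Left row rank equals right column rank, so $\dim W_1(\B) = s+1$. By Lemma \ref{lemma growth}, the dimension increases at each degree up to $\rho(\B)$. Hence $M \geq s + \rho(\B)$.
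\end{proof}

We close the section with the numerical functions needed later. For an integer $t \geq 2$, define
$$ g_t(d) = (j+1) t^k, \quad \textrm{where} \quad d = k(t-1) + j, \quad 0 \leq j \leq t-2 . $$
The same formula holds for $j = t-1$. The function $g_t$ is strictly increasing, and the number $D_t(M)$ given by (\ref{eq D}) is the largest $d$ with $g_t(d) \leq M$.

\begin{lemma} \label{lemma numerical}
The following hold:
\begin{enumerate}
\item $D_t(M) = M-1$ if $M \leq t$, and $t-1 \leq D_t(M) < M-1$ if $M > t$.
\item $D_t(M) \leq (t-1) \log_t M$.
\item $g_t(d+e) \leq (e+1) g_t(d)$ for $0 \leq e \leq t-1$. Hence $g_t(\sum_u \alpha_u) \leq \prod_u (\alpha_u+1)$ whenever $0 \leq \alpha_u \leq t-1$ for all $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 holds since $g_t(d) = d+1$ for $d \leq t-1$ and $g_t(t) = 2t > t+1$. Item 2 holds since $t^{j/(t-1)} \leq j+1$ for $0 \leq j \leq t-1$, by convexity.

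For Item 3, write $d = k(t-1)+j$ with $0 \leq j \leq t-2$. If $j+e \leq t-1$, use that $j+e+1 \leq (j+1)(e+1)$. Otherwise $g_t(d+e) = (j+e+2-t)t^{k+1}$, and
$$ (j+1)(e+1) - t(j+e+2-t) = (t-j-1)(t-e-1) \geq 0. \qedhere $$
\end{proof}

\section{Twists, pure skew polynomials and checks} \label{sec checks}

In this section, we take $\F = \F_q$ and restate the problem in terms of linear forms. The starting point is the classification by Mart{\'i}nez-Pe\~nas.

\begin{lemma}[\textbf{\cite{class}}] \label{lemma diagonal}
Given $\sigma$ and $\delta$ over $\F_q$, there exist automorphisms $\sigma_1, \ldots, \sigma_n$ of $\F_q$, a degree-preserving left linear ring isomorphism
$$ \Phi : \F_q[\bx;\sigma,\delta] \longrightarrow \F_q[\bx; {\rm diag}(\sigma_1, \ldots, \sigma_n), 0], $$
and an affine bijection $\psi$ of $\F_q^n$, such that $\Phi(F)(\psi(\ba)) = F(\ba)$ for all $F$ and $\ba$.
\end{lemma}

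We call $\sigma_1, \ldots, \sigma_n$ the \textit{twists} of the ring. The map $\psi$ preserves P-independence and interpolation degrees. Therefore, whenever $\F$ is finite, we will assume in the proofs that $x_i a = \sigma_i(a) x_i$ for all $i$.

\begin{definition}[\textbf{Pure skew polynomials}]
The twist of a monomial $\fm = x_{i_1} \cdots x_{i_d}$ is $\sigma_\fm = \sigma_{i_1} \cdots \sigma_{i_d}$, with $\sigma_1$ replaced by $\Id$ for the empty word. A skew polynomial is pure of twist $\tau$ if all of its monomials have twist $\tau$.
\end{definition}

Products of pure skew polynomials are pure. By (\ref{eq recursion}), $(x_i F)(\ba) = a_i \sigma_i(F(\ba))$ for every $F$. Induction on monomials and linearity then give
\begin{equation} \label{eq pure}
(GF)(\ba) = G(\ba) \, \tau(F(\ba)), \quad \textrm{if } G \textrm{ is pure of twist } \tau .
\end{equation}
Thus multiplying on the left by a pure skew polynomial does not move the evaluation point. In particular,
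\begin{equation} \label{eq insertion}
N_{\fu x_i \fv}(\ba) = N_\fu(\ba) \, \sigma_\fu(a_i) \, \sigma_\fu \sigma_i (N_\fv(\ba)).
\end{equation}

\begin{definition}[\textbf{Checks}]
A check is a linear form $S(f) = \sum_{\bb \in \B} c_\bb f(\bb)$ on the functions $f : \F_q^n \longrightarrow \F_q$, where $\B$ is non-empty and P-independent and all $c_\bb \in \F_q$ are non-zero. We call $\B$ its support and $\wt(S) = \# \B$ its weight. Its order $\ord(S)$ is the least degree of a monomial $\fm$ with $S(N_\fm) \neq 0$.
\end{definition}

We write $S(F)$ for the value of $S$ on the function defined by $F$. Since $W(\B) = \F_q^\B$, the order is finite.

\begin{lemma} \label{lemma checks}
The following hold:
\begin{enumerate}
\item Every check satisfies $\ord(S) \leq \wt(S) - 1$.
\item Every non-empty P-independent set $\B$ contains the support of a check of order at least $\rho(\B)$.
\item Let $S$ be a check with support $\B$, and let $G$ be pure of degree at most $e$. If $\B_G = \{ \bb \in \B \mid G(\bb) \neq 0 \}$ is non-empty, then it is the support of a check of order at least $\ord(S) - e$.
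\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from Proposition \ref{prop affine}. Item 2 is trivial if $\rho(\B) = 0$. Otherwise $W_{\rho(\B)-1}(\B)$ is a proper subspace of $\F_q^\B$, and we take a non-zero linear form that vanishes on it.

For Item 3, let $\tau$ be the twist of $G$. By (\ref{eq pure}),
$$ \tau^{-1}(S(GF)) = \sum_{\bb \in \B_G} \tau^{-1}(c_\bb G(\bb)) F(\bb). $$
The right-hand side is a check with support $\B_G$, applied to $F$. The left-hand side is zero if $\deg(F) < \ord(S) - e$.
\end{proof}

\section{Monomials as walks on a Cayley graph} \label{sec walks}

In this section, we show two ways to replace a monomial by a short one. The first (Proposition \ref{prop cycles}) applies in general and is efficient when the twists generate a large group. The second (Proposition \ref{prop short}) covers the small groups.

Fix a non-empty set $J \subseteq \{1, \ldots, n\}$. Let $\Gamma$ be the group generated by the twists $\sigma_i$ with $i \in J$, let $m = m_J$ be its order, and let $r = r_J$ be the size of its fixed field. Then $q = r^m$, and $\Gamma$ is cyclic, generated by $\theta : a \mapsto a^r$.

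Consider the directed graph with vertex set $\Gamma$ and edge set $E = \Gamma \times J$, where $(\tau,i)$ goes from $\tau$ to $\tau\sigma_i$. We call $(\tau,i)$ an \textit{$i$-edge}. Loops and parallel edges may occur. For $z \in \mathbb{Z}^E$, define its length and its boundary by
$$ |z| = \sum_{(\tau,i) \in E} z_{\tau,i}, \qquad \partial z = \sum_{(\tau,i) \in E} z_{\tau,i} \left( [\tau \sigma_i] - [\tau] \right) \in \mathbb{Z}[\Gamma]. $$
For $z \in \mathbb{N}^E$, define also the function
$$ f^z(\ba) = \prod_{(\tau,i) \in E} \tau(a_i)^{z_{\tau,i}} . $$

A monomial $\fm$ in the variables indexed by $J$, read from left to right, is a walk from $\Id$ to $\sigma_\fm$. Let $z(\fm) \in \mathbb{N}^E$ count how often it uses each edge. By (\ref{eq insertion}),
$$ N_\fm = f^{z(\fm)}, \qquad \deg(\fm) = |z(\fm)|, \qquad \partial z(\fm) = [\sigma_\fm] - [\Id]. $$
We say that $z \in \mathbb{N}^E$ is \textit{connected} if its edges of positive multiplicity connect all of $\Gamma$ when directions are ignored. Euler's theorem on directed trails gives the following converse.

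\begin{lemma} \label{lemma euler}
If $z \in \mathbb{N}^E$ is connected and $\partial z = [\tau] - [\Id]$ for some $\tau \in \Gamma$, then $z = z(\fm)$ for some monomial $\fm$.
\end{lemma}

We will also need a short walk through all the vertices, whose construction is well known.

\begin{lemma} \label{lemma skeleton}
For each $\tau \in \Gamma$, there is a walk $\fp$ from $\Id$ to $\tau$ that visits every vertex and has $\deg(\fp) \leq 2m-2$.
\end{lemma}
\begin{proof}
List $J$ as $i_1, i_2, \ldots$, let $\Gamma_u$ be generated by $\sigma_{i_1}, \ldots, \sigma_{i_u}$, and let $\ell_u$ be the index of $\Gamma_{u-1}$ in $\Gamma_u$. Set $\fp_0 = 1$ and $\fp_u = (\fp_{u-1} x_{i_u})^{\ell_u - 1} \fp_{u-1}$. By induction, the walk $\fp_u$, started at any vertex, visits each element of the coset of $\Gamma_u$ containing that vertex exactly once. So the last of these walks visits all of $\Gamma$ in $m-1$ steps. Follow it by a shortest path to $\tau$.
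\end{proof}

The next result rests on two facts. Cycles can be attached to $\fp$ in any combination, and $r$ copies of a cycle define the same function as one translate of it.

\begin{proposition} \label{prop cycles}
Let $S$ be a check of weight $M$, and let $\fm \neq 1$ be a monomial with $S(N_\fm) \neq 0$. If $J$ is the set of indices of the variables occurring in $\fm$, then
$$ \ord(S) \leq m D_r(M) + 2m - 2 . $$
\end{proposition}
\begin{proof}
Take $\fp$ as in Lemma \ref{lemma skeleton}, ending at $\sigma_\fm$. Let $C_1, \ldots, C_L \in \mathbb{N}^E$ be all the simple directed cycles of the graph, loops included. For $\alpha \in \mathbb{N}^L$, set $|\alpha| = \sum_u \alpha_u$ and
$$ \varphi^\alpha = \prod_{u=1}^L \left( f^{C_u} \right)^{\alpha_u}, \qquad \Lambda(\alpha) = S \left( N_\fp \varphi^\alpha \right). $$
By Lemma \ref{lemma euler}, $z(\fp) + \sum_u \alpha_u C_u$ comes from a monomial. Since $|C_u| \leq m$, we obtain
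\begin{equation} \label{eq order cycles}
\Lambda(\alpha) \neq 0 \quad \Longrightarrow \quad \ord(S) \leq 2m-2 + m |\alpha| .
\end{equation}

First we show that $\Lambda$ is not identically zero. The all-ones vector $\mathbf{1} \in \mathbb{N}^E$ has zero boundary. Hence, for a large integer $t$, the vector $z = z(\fm) - z(\fp) + t(q-1)\mathbf{1}$ is non-negative and has zero boundary. It is therefore a sum of simple cycles, say $z = \sum_u \alpha_u C_u$, and
$$ N_\fp \varphi^\alpha = N_\fm \cdot \left( f^{\mathbf{1}} \right)^{t(q-1)} = N_\fm . $$
For the last equality, note that the second factor equals $1$ unless $a_i = 0$ for some $i \in J$, and then $N_\fm(\ba) = 0$. Thus $\Lambda(\alpha) \neq 0$.

From now on, let $\alpha$ be the least vector with $\Lambda(\alpha) \neq 0$ in the graded lexicographic ordering $\prec$. The map $(\tau,i) \mapsto (\theta\tau,i)$ is an automorphism of the graph. It sends each $C_u$ to a simple cycle $C_v$ with $f^{C_v} = (f^{C_u})^r$. If $\alpha_u \geq r$, we could trade $r$ copies of $C_u$ for one copy of $C_v$, which preserves $\Lambda(\alpha)$ and lowers $|\alpha|$. Hence $\alpha_u \leq r-1$ for all $u$.

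Now let $\beta$ and $\gamma$ run over the vectors in $\mathbb{N}^L$ that are componentwise at most $\alpha$, and consider the square matrix with entries
$$ \Lambda(\beta + \alpha - \gamma) = \sum_{\bb \in \B} \varphi^\beta(\bb) \cdot c_\bb N_\fp(\bb) \cdot \varphi^{\alpha - \gamma}(\bb), $$
where $\B$ is the support of $S$. The right-hand side shows that its rank is at most $M$. Its diagonal entries equal $\Lambda(\alpha) \neq 0$. If $\beta \prec \gamma$, then $\beta + \alpha - \gamma \prec \alpha$ and the entry is zero. So the matrix is triangular and invertible, and Lemma \ref{lemma numerical} gives
$$ M \geq \prod_{u=1}^L (\alpha_u + 1) \geq g_r(|\alpha|). $$
That is, $|\alpha| \leq D_r(M)$, and (\ref{eq order cycles}) finishes the proof.
\end{proof}

For small groups, the previous bound may exceed $D_q(M)$. There we will use the following result, which does not involve the points at all.

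\begin{proposition} \label{prop short}
Let $\fm \neq 1$ be a monomial, and let $J$ be the set of indices of its variables. Assume that the twists $\sigma_i$, for $i \in J$, are pairwise distinct and different from $\Id$, and that $m \leq 5$. Then there is a monomial $\fm'$ with $N_{\fm'} = N_\fm$ on $\F_q^n$ and $\deg(\fm') \leq q-1$.
\end{proposition}
\begin{proof}
Since $m \in \{2,3,4,5\}$ is a prime power, the subgroups of $\Gamma$ form a chain, so one of the twists generates $\Gamma$. Say that it is $\sigma_1$, with $1 \in J$. The $1$-edges then form a directed cycle through all the vertices. By hypothesis, the graph has no loops, and at most one edge from any vertex to any other.

\textit{Step 1: Candidates.} For $0 \leq j < m$, set $\nu(\theta^j) = r^j$. For $z \in \mathbb{N}^E$, we have that
$$ f^z(\ba) = \prod_{i \in J} a_i^{\varepsilon_i(z)}, \quad \textrm{where} \quad \varepsilon_i(z) = \sum_{\tau \in \Gamma} z_{\tau,i} \, \nu(\tau). $$
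Hence $f^z = N_\fm$ provided that, for every $i \in J$, the integer $\varepsilon_i(z)$ is positive and congruent to $\varepsilon_i(z(\fm))$ modulo $q-1$.

For each $i \in J \setminus \{1\}$, take the representative of $\varepsilon_i(z(\fm))$ modulo $q-1$ in $\{1, \ldots, q-1\}$, and use its $m$ digits in base $r$ as the multiplicities of the $i$-edges. The boundaries of the $1$-edges generate all elements of $\mathbb{Z}[\Gamma]$ whose coefficients add up to zero. So we may give integer multiplicities to the $1$-edges in such a way that the total boundary is $[\sigma_\fm] - [\Id]$. Adding a constant to these multiplicities does not change the boundary. For $\mu \in \mathbb{N}$, let $z^{(\mu)} \in \mathbb{N}^E$ be the vector obtained by choosing that constant so that the least multiplicity of a $1$-edge is $\mu$.

The ring morphism $\mathbb{Z}[\Gamma] \longrightarrow \mathbb{Z}/(q-1)$ induced by $\nu$ sends $\partial z$ to $\sum_{i \in J} (\nu(\sigma_i) - 1) \varepsilon_i(z)$. As $z^{(0)}$ and $z(\fm)$ have the same boundary, it follows that
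$$ (\nu(\sigma_1) - 1) \left( \varepsilon_1(z^{(0)}) - \varepsilon_1(z(\fm)) \right) \equiv 0 \pmod{q-1}. $$
Since $\sigma_1$ generates $\Gamma$, we have $\gcd(\nu(\sigma_1) - 1, q-1) = r-1$. So the second factor is a multiple of $(q-1)/(r-1)$. Moreover, $\varepsilon_1(z^{(\mu)}) = \varepsilon_1(z^{(0)}) + \mu (q-1)/(r-1)$. Therefore the required congruence for $i = 1$ holds for some $\mu \in \{1, \ldots, r-1\}$, and it holds for all $\mu \geq 0$ if $r = 2$.

If $\mu \geq 1$, then $z^{(\mu)}$ is connected and $\varepsilon_1(z^{(\mu)}) > 0$. By Lemma \ref{lemma euler}, it only remains to bound the length.

\textit{Step 2: Length.} Number the vertices $0, 1, \ldots, m-1$ along the cycle of $1$-edges, in such a way that the $1$-edge from $m-1$ to $0$ has multiplicity zero in $z^{(0)}$. For an edge $e$ from $u$ to $v$, set $\Delta_e = v-u \neq 0$. The sum $\sum_e z^{(0)}_e \Delta_e$ is the number of the vertex $\sigma_\fm$ minus that of $\Id$, hence it is at most $m-1$. Edges with $\Delta_e > 0$ have $1 - \Delta_e \leq 0$. Thus
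$$ |z^{(0)}| = \sum_e z^{(0)}_e \Delta_e + \sum_e z^{(0)}_e (1 - \Delta_e) \leq m-1 + \sum_{\Delta_e < 0} z^{(0)}_e (1 - \Delta_e). $$
Apart from the edge from $m-1$ to $0$, no edge with $\Delta_e < 0$ is a $1$-edge. So all these edges have multiplicity at most $r-1$, and
\begin{equation} \label{eq length}
|z^{(0)}| \leq m-1 + (r-1)(K_m - m), \quad \textrm{where} \quad K_m = \sum_{0 \leq v < u < m} (1+u-v).
\end{equation}
The values are $K_2 = 2$, $K_3 = 7$, $K_4 = 16$ and $K_5 = 30$. Note also that $|z^{(\mu)}| = |z^{(0)}| + m\mu$.

\textit{Step 3: The case $m = 2$ or $r \geq 3$.} With $\mu \in \{1, \ldots, r-1\}$ as in Step 1, we have $|z^{(\mu)}| \leq m-1+(r-1)K_m$. For $m = 2$, this is $2r-1 \leq r^2-1$. For $r \geq 3$ and $m = 3,4,5$, it is at most $(r-1)(K_m+m-1)$. Here $K_m+m-1 = 9, 19, 34$, whereas $(q-1)/(r-1) \geq 13, 40, 121$, respectively.

\textit{Step 4: The case $r = 2$ and $m = 3,4,5$.} Now $q-1 = 7, 15, 31$, respectively, and there are three possibilities.
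\begin{enumerate}
\item If $z^{(0)}$ is connected and uses a $1$-edge, we take $\mu = 0$. By (\ref{eq length}), the length is at most $K_m - 1 = 6, 15, 29$.
\item If $z^{(0)}$ uses no $1$-edge, we take $\mu = 1$. Every multiplicity in $z^{(1)}$ is at most $1$ and $\# J \leq m-1$, so the length is at most $m(m-1) = 6, 12, 20$.
\item If $z^{(0)}$ is not connected, we take $\mu = 1$. The vertices split into two non-empty parts with no edge of $z^{(0)}$ between them. At least $m-1$ pairs of vertices meet both parts, and at least $m-2$ of those differ from $\{0, m-1\}$. Each of the latter was counted in (\ref{eq length}) with a contribution of at least $2$, which may now be removed. Hence the length is at most $K_m - 1 - 2(m-2) + m = 7, 15, 28$.
\end{enumerate}
In all cases the length is at most $q-1$.
\end{proof}

\section{Optimal Lagrange interpolation} \label{sec main}

In this section, we prove our main theorems. The core is the following lower bound on the weight of a check.

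\begin{proposition} \label{prop weight}
Every check $S$ over $\F_q$ satisfies $\wt(S) \geq g_q(\ord(S))$.
\end{proposition}
\begin{proof}
Let $\B$ be the support of $S$, let $M = \# \B$ and let $d = \ord(S)$. We prove by induction on $M$ that $M \geq g_q(d)$ or, equivalently, that $d \leq D_q(M)$. If $M \leq q$, this is Item 1 in Lemma \ref{lemma checks}. So assume that $M > q$ and $d \geq 1$.

We say that $\B$ \textit{splits} if there are $\ell \geq 2$ pure skew polynomials $G_1, \ldots, G_\ell$, of degree at most $e \leq \min\{\ell-1, q-1\}$, such that the sets $\B_{G_1}, \ldots, \B_{G_\ell}$ are non-empty and pairwise disjoint. In that case each of them has fewer than $M$ elements. Setting $d' = \max\{d-e,0\}$, Item 3 in Lemma \ref{lemma checks}, the induction hypothesis and Lemma \ref{lemma numerical} give
$$ M \geq \sum_{u=1}^\ell \# \B_{G_u} \geq (e+1) g_q(d') \geq g_q(d'+e) \geq g_q(d). $$
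We may therefore assume that $\B$ does not split. Among the monomials $\fm$ of degree $d$ with $S(N_\fm) \neq 0$, choose one with as few distinct variables as possible. Let $J$ be the set of indices of those variables.

\textit{Step 1: No twist in $J$ is trivial.} Suppose that $\sigma_i = \Id$ with $i \in J$. Let $\gamma_1, \ldots, \gamma_\ell$ be the distinct values of the coordinate $b_i$, for $\bb \in \B$, so that $\ell \leq q$. If $\ell \geq 2$, the skew polynomials $G_u = \prod_{v \neq u} (x_i - \gamma_v)$ are pure and have degree $\ell-1$. By (\ref{eq pure}), $G_u(\bb) \neq 0$ exactly when $b_i = \gamma_u$, so $\B$ splits. Hence $\ell = 1$. Write $\fm = \fu x_i \fv$. By (\ref{eq insertion}), $N_\fm = \sigma_\fu(\gamma_1) N_{\fu\fv}$ on $\B$. Thus $S(N_{\fu\fv}) \neq 0$, which contradicts $\ord(S) = d$.

\textit{Step 2: The twists in $J$ are distinct.} Suppose that $\sigma_i = \sigma_j = \tau$ for distinct $i,j \in J$. By Step 1, $\tau \neq \Id$. Let $P_1, \ldots, P_\ell$ be the distinct one-dimensional subspaces of $\F_q^2$ that contain a non-zero vector $(b_i,b_j)$ with $\bb \in \B$, so that $\ell \leq q+1$. For each $u$, choose a linear combination $L_u$ of $x_i$ and $x_j$ such that $L_u(\ba) = 0$ if, and only if, $(a_i,a_j) \in P_u$. It is pure of twist $\tau$.

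If $2 \leq \ell \leq q$, let $G_u = \prod_{v \neq u} L_v$, with the factors in any order. It is pure of degree $\ell-1$. By (\ref{eq pure}), for $\bb \in \B$ we have
\begin{equation} \label{eq lines}
G_u(\bb) \neq 0 \quad \Longleftrightarrow \quad (b_i,b_j) \in P_u \setminus \{0\},
\end{equation}
so $\B$ splits.

If $\ell = q+1$, these products have too large a degree, and we use a norm instead. Let $h \geq 2$ be the order of $\tau$ and let $t$ be the size of its fixed field. The skew polynomial $L_u^{h(t-1)}$ is pure of twist $\Id$. By (\ref{eq pure}), its value at $\bb$ is the $(t-1)$th power of the norm of $L_u(\bb)$ over $\F_t$. This is $0$ if $L_u(\bb) = 0$ and $1$ otherwise. Hence, for any $v \neq u$,
$$ G_u = \left( 1 - L_u^{h(t-1)} \right) L_v $$
is pure and satisfies (\ref{eq lines}). Its degree is $h(t-1)+1 \leq (h+1)(t-1) \leq t^h - 1 = q-1$. So $\B$ splits again.

Therefore $\ell \leq 1$. After exchanging $i$ and $j$ if needed, there is $\gamma \in \F_q$ with $b_j = \gamma b_i$ for all $\bb \in \B$. Let $\fm'$ be obtained from $\fm$ by replacing every $x_j$ with $x_i$. By (\ref{eq insertion}), $N_\fm$ is a constant multiple of $N_{\fm'}$ on $\B$. So $S(N_{\fm'}) \neq 0$, which contradicts the choice of $\fm$.

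\textit{Step 3: Small groups.} Let $m = m_J$ and $r = r_J$. If $m \leq 5$, Steps 1 and 2 allow us to apply Proposition \ref{prop short}, which gives $d \leq q-1 \leq D_q(M)$.

\textit{Step 4: Large groups.} Let $m \geq 6$. Set $k = \lfloor \log_q M \rfloor \geq 1$ and $j = \lfloor M/q^k \rfloor$. By (\ref{eq D}), $D_r(M) = km(r-1) + D_r(j)$ and $D_r(j) \leq m(r-1)$. Proposition \ref{prop cycles} gives
$$ d \leq km^2(r-1) + m D_r(j) + 2m-2 . $$
If $(r,m) \neq (2,6)$, then $1 + r + \cdots + r^{m-1} \geq 2m^2+2m$, and hence
$$ d \leq k(r-1)(2m^2+2m) \leq k(q-1) \leq D_q(M). $$
If $(r,m) = (2,6)$, then $1 \leq j \leq 63$, and $6 \lfloor \log_2 j \rfloor \leq j + 10$ in this range. Thus
$$ d \leq 36k + 6 \lfloor \log_2 j \rfloor + 10 \leq 36k + j + 20 \leq 63k + j - 1 = D_{64}(M). \qedhere $$
\end{proof}

The lower bounds come from the conventional grids, which are present in every ring.

\begin{lemma} \label{lemma grid}
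Let $\F_r \subseteq \F_q$ be the field fixed by all the twists $\sigma_1, \ldots, \sigma_n$. For $1 \leq M \leq r^n$, there is a P-independent set $\B$ of $M$ points with $\rho(\B) \geq D_r(M)$.
\end{lemma}
\begin{proof}
On $\F_r^n$, each $N_\fm$ is the conventional monomial obtained by letting the variables of $\fm$ commute. In particular, all subsets of $\F_r^n$ are P-independent. Let $k = \lfloor \log_r M \rfloor$ and $j = \lfloor M/r^k \rfloor$. Take $A \subseteq \F_r$ with $j$ elements, and let $\B \subseteq \F_r^n$ be a set of $M$ points containing the grid $\F_r^k \times A \times \{0\}^{n-k-1}$. If $k = n$, then $j = 1$ and the grid is taken to be $\F_r^n$.

The conventional divisors of $(a_1 \cdots a_k)^{r-1} a_{k+1}^{j-1}$ form a basis of the functions on the grid, and every conventional polynomial reduces to a combination of them without increasing its degree. So this monomial, which has degree $D_r(M)$, cannot be interpolated on the grid with smaller degree.
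\end{proof}

We can now state the main result, which strengthens Item 2 in \cite[Th. 4]{MK}. Recall that $D_q(M)$ is given by (\ref{eq D}) for finite $q$, and that $D_\infty(M) = M-1$.

\begin{theorem}[\textbf{Optimal Lagrange interpolation}] \label{th main}
Let $\F$ be a division ring with $q \leq \infty$ elements, and let $n \geq 1$. The following hold:
\begin{enumerate}
\item
Let $\sigma$ and $\delta$ be arbitrary, and let $\B = \{ \bb_1, \ldots, \bb_M \}$ be a P-basis of a P-closed subset of $\F^n$, with affine dimension $s$. Any values $a_1, \ldots, a_M \in \F$ are taken at $\bb_1, \ldots, \bb_M$ by some $F \in \F[\bx;\sigma,\delta]$ with
$$ \deg(F) \leq \min \{ D_q(M), M-s \} . $$
If $q$ is finite, then $D_q(M) \leq (q-1)\log_q M$, and $D_q(M) < M-1$ whenever $M > q$.
\item
For every positive integer $M \leq q^n$, there exist $\sigma$, $\delta$, a P-independent set of $M$ points in $\F^n$ and values on it that cannot be interpolated with degree less than $D_q(M)$.
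\end{enumerate}
\end{theorem}
\begin{proof}
We treat the two items in turn.
\begin{enumerate}
\item
Proposition \ref{prop affine} gives the bound $M-s$, and also settles the case $q = \infty$. If $q$ is finite, then $\F = \F_q$ by Wedderburn's theorem. By Lemma \ref{lemma checks}, there is a check of weight at most $M$ and order at least $\rho(\B)$. Proposition \ref{prop weight} gives $g_q(\rho(\B)) \leq M$, that is, $\rho(\B) \leq D_q(M)$. The last claims are in Lemma \ref{lemma numerical}.
\item
Take $\sigma(a) = aI$ and $\delta = 0$. If $q$ is finite, apply Lemma \ref{lemma grid} with $r = q$. Otherwise, $\F$ contains an infinite commutative subfield $K$, as does every infinite division ring \cite[(13.10)]{lam-book}. Let $\B$ consist of $M$ points $(t,0,\ldots,0)^T$ with distinct $t \in K$. Then $W_d(\B)$ is spanned by the functions $1, t, \ldots, t^d$. Hence $\B$ is P-independent, by the Vandermonde determinant, and $\rho(\B) = M-1$. \qedhere
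\end{enumerate}
\end{proof}

The extremal sets in Item 2 use trivial twists. When the twists are fixed and have large order, a smaller bound is available, and the logarithmic growth remains necessary.

\begin{theorem}[\textbf{Interpolation with given twists}] \label{th twisted}
Let $\F_q[\bx;\sigma,\delta]$ have twists $\sigma_1, \ldots, \sigma_n$. Every P-independent set $\B$ of $M \geq 1$ points satisfies
$$ \rho(\B) \leq \max_{\varnothing \neq J \subseteq \{1, \ldots, n\}} \left( m_J D_{r_J}(M) + 2m_J - 2 \right). $$
In particular, if all the twists have fixed field $\F_r$ and $q = r^m$, then for $1 \leq M \leq r^n$,
$$ D_r(M) \leq \max_{\# \B = M} \rho(\B) \leq m D_r(M) + 2m - 2, $$
where $\B$ runs over P-independent sets.
\end{theorem}
\begin{proof}
We may assume that $\rho(\B) \geq 1$. Take a check $S$ as in Item 2 in Lemma \ref{lemma checks}, and apply Proposition \ref{prop cycles} to any monomial on which $S$ does not vanish. This gives the upper bounds. The lower bound is Lemma \ref{lemma grid}.
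\end{proof}

\begin{example}
Consider $10^6$ P-independent points over $\F_{256}$. The degree guaranteed by \cite[Th. 4]{MK} is $999999$. Theorem \ref{th main} lowers it to $2 \cdot 255 + 14 = 524$, whatever $n$, $\sigma$ and $\delta$ are. If $x_i a = a^2 x_i$ for all $i$, Theorem \ref{th twisted} lowers it further to $8 \cdot 19 + 14 = 166$.
\end{example}

For a P-basis $\B$ over $\F_q$, the spaces $W_d(\B)$ are the skew Reed-Muller codes suggested in \cite{linearized}. A non-zero word in the dual of $W_d(\B)$ is a check of order at least $d+1$. Hence Proposition \ref{prop weight} has the following consequence.

\begin{corollary}
Let $\B \subseteq \F_q^n$ be P-independent and let $0 \leq d < \rho(\B)$. The dual of the code $W_d(\B)$ has minimum Hamming distance at least $g_q(d+1)$.
\end{corollary}

For $d < n(q-1)$, this number is the exact dual distance of the conventional Reed-Muller code of order $d$ \cite{KLP, DGM}.

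\section{How to find P-bases and interpolants of minimum degree} \label{sec algorithm}

In this section, $\F$ is again an arbitrary division ring. The method in \cite{MK} for finding a P-basis uses a skew Vandermonde matrix with exponentially many rows. Lemma \ref{lemma growth} shows that few of those rows need to be inspected.

\begin{theorem} \label{th algorithm}
Let $\G \subseteq \F^n$ have $N \geq 1$ elements, and let $M = \dim W(\G)$. With $\mathcal{O}(n(n+M)MN)$ operations in $\F$ and at most $MN$ evaluations of each of $\sigma$ and $\delta$, one can compute a P-basis $\B \subseteq \G$ of $\overline{\G}$ and a set $\T$ of $M$ monomials with the following property. Every interpolation problem on $\B$ has exactly one solution in the span of $\T$, and no solution has smaller degree.
\end{theorem}
\begin{proof}
Start with $\T_0 = \{1\}$. To obtain $\T_{d+1}$ from $\T_d$, run through the monomials $x_i \fu$ with $\fu \in \T_d$ of degree $d$. Keep each one whose function on $\G$ is linearly independent from the functions of the monomials kept so far. Stop when a round adds nothing, and let $\T$ be the final set. By Lemma \ref{lemma growth} and induction, $\T_d$ gives a basis of $W_d(\G)$, and $\T$ gives a basis of $W(\G)$.

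For each $\fu \in \T$ and each point, (\ref{eq recursion}) yields the values of all the $x_i \fu$ with one evaluation of $\sigma$, one of $\delta$, and $\mathcal{O}(n^2)$ operations. There are $nM$ independence tests. Each costs $\mathcal{O}(MN)$ operations if the rows kept are stored in echelon form. This proves the complexity bound.

Let $\B$ be the set of $M$ points that index the pivot columns. The restriction map $W(\G) \longrightarrow \F^\B$ is bijective. Surjectivity means that $\B$ is P-independent. Injectivity means that $I(\B) = I(\G)$, so that $\overline{\B} = \overline{\G}$. Thus each interpolation problem on $\B$ has a unique solution in the span of $\T$. If some solution has degree $d$, then there is one in the span of $\T_d$, and this must be the unique one in the span of $\T$.
\end{proof}

In particular, the skew polynomial in Item 1 in Theorem \ref{th main} can be chosen with at most $M$ terms. It is found by solving one $M \times M$ linear system.

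\section{Conclusion and open problems}

For every division ring, we have found the smallest function of $M$ that bounds the degree of Lagrange interpolation on $M$ P-independent points, uniformly over all multivariate skew polynomial rings (Theorem \ref{th main}). Over finite fields it is logarithmic, and it coincides with the function for conventional polynomials. We have not settled the following questions:
\begin{enumerate}
\item
Determine the largest interpolation degree for a fixed list of twists. In the last case of Theorem \ref{th twisted}, the leading terms of the two bounds differ by a factor of $m$.
\item
Give sharp lower bounds on $\dim W_d(\B)$ for every $d$. Theorem \ref{th main} only determines, in the worst case, the degree at which this dimension reaches $M$.
\item
Find the optimal degree bounds over finite fields for the Hermite-type problems of \cite{hermite}.
\end{enumerate}

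\end{document}
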